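# Exponentially accurate transmission across transition states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creagh conjectured that the probability of transmission across a saddle is given by $\mathcal T/(1+\mathcal T)$, where $\mathcal T$ quantises a complex Poincaré map, with no error beyond the usual semiclassical one. We prove this for a class of analytic waveguides in any number of degrees of freedom, in an energy window independent of $\hbar$. With an explicitly corrected $\mathcal T$ the error is exponentially small in $1/\hbar$. No normal form or non-resonance condition is used.

## 1. Introduction

Classically, passage over a saddle is decided by the stable manifold of a normally hyperbolic invariant manifold, which separates reacting from nonreacting trajectories. A quantum counterpart of this picture was proposed by Creagh. Let $t_{PR}$ be the block of the scattering matrix that takes incoming reactant states to outgoing product states. The *reaction operator* $\mathcal R=t_{PR}^\dagger t_{PR}$ gives the transmission probability of every incoming state, and the proposal is that

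$$\mathcal R=\frac{\mathcal T}{1+\mathcal T}.\tag{1}$$

The *tunnelling operator* $\mathcal T$ quantises the map $\mathcal F$ obtained by following complex trajectories once around the transition state. Equation (1) was derived from linearised dynamics in [1] and from a formal normal form in [2], and it was tested numerically in [3]. In [2] it is conjectured to be "classically exact" in a neighbourhood of the saddle of classical size.

The quantum normal form has since been developed to arbitrary order [4], but this does not settle the conjecture. A truncation leaves an error in the action which is independent of $\hbar$ and is divided by $\hbar$ in the exponent. Moreover, Birkhoff series with two or more elliptic degrees of freedom in general diverge [5]. Instanton theory [6] now provides uniform approximations [7] and higher corrections [8] for the total rate, but without error bounds. Rigorous connection formulas are known in one dimension [9, 10], at a potential maximum for energies within $O(\hbar)$ of the top [11], and for a fixed number of channels without real turning points [12]. To our knowledge, none of these yields (1) for a nonseparable saddle.

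To describe our result, let $x$ be the reaction coordinate and $H_\perp(x)$ the transverse Hamiltonian. At leading order we take the tunnelling operator to be the path-ordered exponential

$$\mathcal T_0=\mathcal P\exp\Big(-\frac i\hbar\oint\sqrt{2(E-H_\perp(x))}\,dx\Big),\tag{2}$$

restricted to a set of order $\hbar^{-d}$ transverse modes and taken around a small circle in the complex $x$-plane. We show that $\mathcal T_0$ quantises $\mathcal F$. We also show that (1) then gives transmission and reflection probabilities with *relative* error $O(\hbar)$, well into the tunnelling regime. When the square root is corrected by an explicit iteration, the error in (1) is $O(e^{-c/\hbar})$.

The derivation in [2] is modelled on the method of comparison equations. Ours is modelled on the other classical treatment of turning points, in which one goes around them in the complex plane. This is how Kemble [13] obtained the scalar form of (1), following Zwaan (see also [14]). An ordered product of matrix WKB factors along the *real* axis was proposed in [15] as an approximation below the barrier. The advantage of the circle is that it meets no turning points, so the dynamics on the transition state never has to be solved.

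The result is stated in Section 2. In Section 3 we prove (1) for a finite system of close-coupling equations, with bounds independent of its size, and in Section 4 we transfer it to the full waveguide. Section 5 relates $\mathcal T$ to $\mathcal T_0$ and $\mathcal F$, and Section 6 concludes.

## 2. The waveguide and its tunnelling operator

### 2.1 The waveguide

Let $y\in\mathbb R^d$ and

$$\hat H=-\tfrac{\hbar^2}{2}\partial_x^2+H_\perp(x),\qquad H_\perp(x)=-\tfrac{\hbar^2}{2}\nabla_y^2+V(x,y).$$

We choose units in which the saddle has energy zero and barrier frequency one, and make three assumptions.

- **(V1)** $V$ is real and smooth. Near the origin it is analytic and equals $-\frac12x^2+\frac12\sum_j\omega_j^2y_j^2$ up to cubic terms, with all $\omega_j>0$. The function $V(0,y)$ lies between two positive multiples of $|y|^2$.
- **(V2)** $V(x,\cdot)-V(0,\cdot)$ extends to a bounded holomorphic function of $x$, with values in $L^\infty(\mathbb R^d)$, in a strip about the real axis. There $V$ converges exponentially fast to limits $V_\pm(y)$ as $\operatorname{Re}x\to\pm\infty$.
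- **(V3)** For some $0<\gamma<2$ and $L>0$, we have $\gamma V-x\partial_xV>0$ at all real $(x,y)\ne0$ with $|x|\le L+1$. At each $x$ in the strip with $|\operatorname{Re}x|\ge L$, we have $\sup_y\operatorname{Re}(x)\operatorname{Re}(\partial_xV)<0$.

The virial condition (V3) prevents trajectories from returning to the bottleneck. An example is $V=-\frac12\tanh^2x+\frac12\sum\omega_j^2y_j^2$. To it we may add a polynomial with no terms below degree three, multiplied by a sufficiently narrow Gaussian. Any finite set of anharmonic Taylor coefficients can be prescribed in this way.

We regard wavefunctions as functions of $x$ with values in $L^2(\mathbb R^d)$. For two solutions of $(\hat H-E)u=0$, the flux

$$J(u,v)=\frac{\hbar}{2i}\big(\langle u(\bar x),v'(x)\rangle-\langle u'(\bar x),v(x)\rangle\big)\tag{3}$$

is independent of $x$.

We assume that $E$ is not a channel threshold, that is, not an eigenvalue of $H_\perp(\pm\infty)$, and use two standard facts about such waveguides (see [16]). First, bounded solutions are asymptotic to combinations of plane waves in the open channels. Second, the problem of finding an outgoing solution with a given exponentially decaying source is Fredholm of index zero, so uniqueness implies existence. Uniqueness is proved in Section 4.2.

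Let $\mathcal H_R^{\rm in}$ be the space of amplitudes incoming from $x=-\infty$, normed by flux. If $u_\psi$ is the scattering state with amplitude $\psi$, then $\langle\psi,\mathcal R\psi\rangle=J(u_\psi,u_\psi)$.

### 2.2 The tunnelling operator

Let $H_0=-\frac{\hbar^2}2\nabla_y^2+\frac12\sum\omega_j^2y_j^2$, with eigenvalues $E_1\le E_2\le\cdots$. Given small constants $\varepsilon$ and $\sigma$, let $\Pi$ project onto the space $\mathcal E$ of modes with $E_n\le\varepsilon^2\sigma$. The close-coupling equations are

$$\hbar^2v''+Q(x)v=0,\qquad Q(x)=2\Pi\big(E-H_\perp(x)\big)\Pi.\tag{4}$$

Near the circle $|x|=\varepsilon$, the matrix $Q/x^2$ is close to the identity. For such matrices, $\sqrt X$ will mean $x(X/x^2)^{1/2}$, defined by the binomial series. Put $K_0=\sqrt Q$ and iterate

$$K_\pm^{(0)}=K_0,\qquad K_\pm^{(n+1)}=\sqrt{Q\mp i\hbar\,\partial_xK_\pm^{(n)}}.\tag{5}$$

Let $K_\pm$ be the results after $\lfloor\varepsilon^2/40\hbar\rfloor$ steps. Write $K_e=\frac12(K_++K_-)$, $K_o=\frac12(K_+-K_-)$ and $G=x^{1/2}(K_e/x)^{1/2}$, and define

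$$K=K_e+\tfrac12G^{-1}\big([K_e,K_o]+i\hbar[G,G']\big)G^{-1}.\tag{6}$$

This does not depend on the branch of $x^{1/2}$. The operator $\mathcal T$ is the propagator of the one-way equation

$$i\hbar\,\alpha'=K(x)\alpha\tag{7}$$

once anticlockwise around the circle, starting from $x=-\varepsilon$. Replacing $K$ by $K_0$ defines $\mathcal T_0$, and this is the meaning of (2).

Since $Q(\bar x)^\dagger=Q(x)$, we have $K_+(\bar x)^\dagger=K_-(x)$ and hence $K(\bar x)^\dagger=K(x)$. It follows that $\mathcal T=M^\dagger M$, where $M$ propagates (7) along the lower half of the circle. Likewise $\mathcal T_0=M_0^\dagger M_0$, so both operators are positive.

Classically, we may use $x$ as the time variable along incoming trajectories. The coordinates $z=(y,p_y)$ then evolve under the Hamiltonian $\sqrt{2E-p_y^2-2V}$. One circuit of the circle, which takes physical time close to $-2\pi i$, gives the complex return map $\mathcal F$ of [2] on the section $x=-\varepsilon$.

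### 2.3 The reaction operator

**Theorem.** *Assume (V1)–(V3) and fix $\Lambda\ge1$. There are constants $\varepsilon,\sigma,E_*,C>0$ such that the following holds for all small $\hbar$ and all non-threshold energies $|E|\le E_*$, with $\eta=e^{-\Lambda E_*/\hbar}$.*

*(a) There is an isometry $U:\mathcal E\to\mathcal H_R^{\rm in}$ such that*

$$\Big\|\mathcal R-U\frac{\mathcal T}{1+\mathcal T}U^\dagger\Big\|\le\eta.\tag{8}$$

*For $x$ in a fixed neighbourhood of $0$, the state $u_\psi$ agrees in $L^2$, to within $\eta\|\psi\|$, with the scattering solution of (4) whose incoming amplitude on the section $x=-\varepsilon$ is $U^\dagger\psi$.*

*(b) For a unit vector $\psi$, let $p=\langle\psi,\mathcal R\psi\rangle$ and $p_0=\langle\psi,U\mathcal T_0(1+\mathcal T_0)^{-1}U^\dagger\psi\rangle$. Then*

$$|p-p_0|\le C\hbar\min(p_0,1-p_0)+\eta.\tag{9}$$

*The same inequality relates the ordered eigenvalues of the two operators.*

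*(c) Let $\hat z_i=\Pi z_i\Pi$ be the truncated position and momentum operators. For a suitable ordering of factors in the Taylor series of $z_i\circ\mathcal F^{-1}$,*

$$\big\|(z_i\circ\mathcal F^{-1})(\hat z)\,\mathcal T_0-\mathcal T_0\,\hat z_i\big\|\le\eta.\tag{10}$$

*The eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $\mathcal T_0$ satisfy*

$$|\hbar\log\mu_n-2\pi(E-E_n)|\le E_*.\tag{11}$$

The crude bound (11) shows that $\eta$ is negligible compared with the quantities being approximated. Take $\Lambda\ge15$, for example. Then (9) determines all the transmission eigenvalues with $E_n\le E_*$, of which there are of order $\hbar^{-d}$, with relative error $O(\hbar)$. This is so even when they are exponentially small. The cumulative reaction probability $\operatorname{Tr}\mathcal R$ is determined with the same relative error.

### 2.4 Scaled variables

We now divide $x$ and $y$ by $\varepsilon$ and energies by $\varepsilon^2$, so that $\hbar$ is replaced by $h=\hbar/\varepsilon^2$. The circle becomes $|x|=1$, the cut-off becomes $H_0\le\sigma$, and

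$$H_\perp(x)=H_0-\tfrac12x^2+W(x,y).$$

Write $N=H_0/h$. Let $\phi$ be any real function that has Lipschitz constant $\kappa$ and is constant beyond $\sigma/h$. Appendix A shows that, for bounded $x$ and for $\varepsilon$ small depending on $\kappa$,

$$\|W\Pi\|+\|\Pi W\|\le C\varepsilon,\qquad \|e^{\phi(N)}We^{-\phi(N)}-W\|\le C_\kappa\varepsilon.\tag{12}$$

The parameters are chosen in the following order. First $\sigma$ is small. Next a length $a$ is small, depending on $\sigma$ and $\Lambda$. Then $\varepsilon$ is small, depending on $a$, and finally $h$ is small. The energy window is $|E|\le a^2$, so that $E_*=\varepsilon^2a^2$.

The positive constants $c$, $c_0$ and $C$ may change from line to line, but depend only on $V$. Every final error will be $O(e^{-ca\sqrt\sigma/h})$, which is smaller than $\eta=e^{-\Lambda a^2/h}$ when $a$ is small.

## 3. Scattering solutions of the close-coupling equations

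In this section the cut-off may be any $\sigma'$ with $C_1a^2\le\sigma'\le\sigma$, where $C_1$ is a large constant. By (12), on a large fixed disc,

$$Q=x^2+P(x),\qquad\|P\|\le\delta=C\sigma'.$$

We write $X\lesssim Y$ for $X\le e^{C\delta\log(1/\delta)/h}Y$. Such factors are absorbed by $e^{-c_0/h}$ on decreasing $c_0$. We also write $|v|_x=\|v(x)\|+\|hv'(x)\|$.

### 3.1 One-way amplitudes

Appendix B shows that, near the unit circle,

$$K_\pm^2\pm ihK_\pm'=Q+O(e^{-c_0/h}),\qquad K_e=K_0+O(h^2),\qquad K_o=O(h).\tag{13}$$

For a solution $v$ of (4), define the amplitudes

$$\alpha=\tfrac12G^{-1}(K_-v+ihv'),\qquad\beta=\tfrac12G^{-1}(K_+v-ihv').$$

On the circle, $\|\alpha\|+\|\beta\|$ is comparable with $|v|_x$. We claim that

$$J(v,v)=\pm\big(\|\beta\|^2-\|\alpha\|^2\big)\quad\text{at }x=\pm1,\qquad ih\alpha'=K\alpha+O(e^{-c_0/h}|v|_x).\tag{14}$$

Thus $\alpha$ is the incoming amplitude and $\beta$ the outgoing amplitude on both sides of the barrier.

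**Derivation of (14).** With $q=K_ov-ihv'$, we have $2G\alpha=K_ev-q$ and $2G\beta=K_ev+q$. At $x=\pm1$, the matrix $\pm K_e$ is positive and $K_o$ is anti-Hermitian. Hence $\pm(\|\beta\|^2-\|\alpha\|^2)=\operatorname{Re}\langle v,q\rangle=J(v,v)$.

Next, (4) gives

$$ih(G\alpha)'=K_-G\alpha+\tfrac12(Q-K_-^2+ihK_-')v.$$

Up to the stated error, $\alpha$ therefore evolves with generator $G^{-1}K_-G-ihG^{-1}G'$. This differs from (6) by $\frac12G^{-1}(K_eK_o+K_oK_e+ihK_e')G^{-1}$. The bracket is half the difference of the two Riccati expressions in (13), and so is $O(e^{-c_0/h})$. ∎

Since $K=x+O(\delta)$, the propagator of (7) along an arc from $x_1$ to $x_2$ satisfies

$$\|\Phi(x_2,x_1)\|\lesssim\exp\big((\operatorname{Im}x_2^2-\operatorname{Im}x_1^2)/2h\big).\tag{15}$$

The corresponding statements for $\beta$ follow on reversing the sign of $h$.

### 3.2 Subdominant solutions

In Section 4.1 we fix a small slope $\theta$ and a contour $\Gamma$ through the origin. For $\sqrt\delta\le|s|\le\ell$, where $\ell=\max(2,\theta^{-1/2})$, this contour is the line $x=s(1+i\theta)$. Put $x_*=\ell(1+i\theta)$, so that $\operatorname{Im}x_*^2\ge2$.

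Let $\mathcal S_P^{\rm out}$, $\mathcal S_P^{\rm in}$, $\mathcal S_R^{\rm out}$ and $\mathcal S_R^{\rm in}$ be the spaces of solutions of (4) that vanish at $x_*$, $\bar x_*$, $-x_*$ and $-\bar x_*$ respectively. Each has the same dimension as $\mathcal E$.

We need two estimates. First, along a ray or an arc of the unit circle, every solution satisfies

$$|v|_{x_2}\lesssim\exp\Big(\frac1{2h}\int_{x_1}^{x_2}|d\operatorname{Im}x^2|\Big)|v|_{x_1}.\tag{16}$$

Second, a solution in one of the four spaces satisfies

$$|v|_x\lesssim e^{-|\operatorname{Im}x^2|/2h}|v|_0\tag{17}$$

on those parts of the unit circle, of $\Gamma$ and of $\bar\Gamma$ that lie in the quadrant containing its zero.

**Derivation of (16) and (17).** For $|x|\le C\sqrt\delta$, the quantity $\sqrt\delta\|v\|+\|hv'\|$ changes at relative rate $O(\sqrt\delta/h)$. This region therefore costs only a factor $e^{C\delta/h}$. Outside it, put $v_\pm=xv\mp ihv'$. Then

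$$hv_\pm'=\pm ixv_\pm+\frac{h\pm iP}{2x}(v_++v_-).$$

The last coefficient has norm at most $\delta/|x|$, so Gronwall's inequality gives (16).

By symmetry it suffices to prove (17) when $v(x_*)=0$, in which case $\|v_+\|=\|v_-\|$ at $x_*$. Follow a path inward from $x_*$, with arc length $t$, on which

$$\lambda:=-\tfrac12\tfrac d{dt}\operatorname{Im}x^2\ge c|x|.$$

Then

$$h\tfrac d{dt}\big(\|v_+\|-\|v_-\|\big)\ge(\lambda-2\delta/|x|)\big(\|v_+\|+\|v_-\|\big),$$

which is nonnegative for $|x|\ge C\sqrt\delta$. Hence $\|v_+\|\ge\|v_-\|$ throughout, and consequently $h\frac d{dt}\|v_+\|\ge(\lambda-2\delta/|x|)\|v_+\|$. Integration gives (17) on the path.

One admissible path is $\Gamma$. Another runs from $x_*$ to $e^{i\pi/4}$ along a straight line in the $x^2$-plane and then goes radially inward. From $e^{i\pi/4}$, the bound extends over the quarter circle by (16). ∎

### 3.3 Fluxes and the reaction operator

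Let $v\in\mathcal S_P^{\rm out}$, and integrate (14) from $e^{i\pi/4}$ to $1$. By (15) and (17), $\|\alpha(1)\|\le e^{-c_0/h}|v|_0$. Since $|v|_0\lesssim|v|_1$ by (16), it follows that

$$J(v,v)=(1+O(e^{-c_0/h}))\|\beta(1)\|^2\gtrsim|v|_0^2.\tag{18}$$

In the same way, each of the other three spaces carries only the amplitude indicated by its name, up to a relative error $e^{-c_0/h}$. The flux is definite on each space, and we use $|J(v,v)|^{1/2}$ as the norm.

Evaluating (3) at $\pm x_*$ shows that the incoming and outgoing spaces on each side are exactly $J$-orthogonal. Every solution therefore decomposes uniquely as

$$v=v_R^{\rm in}+v_R^{\rm out}=v_P^{\rm in}+v_P^{\rm out}.$$

By conservation of flux, the map from the two incoming parts to the two outgoing parts is unitary.

The maps $v\mapsto\alpha(-1)$ on $\mathcal S_R^{\rm in}$ and $v\mapsto\alpha(1)$ on $\mathcal S_P^{\rm in}$ are unitary up to $O(e^{-c_0/h})$. We use their unitary polar factors to identify both spaces with $\mathcal E$. Let $v_f$ be the solution with incoming parts $(f,0)$. We claim that its transmitted flux is

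$$J(v_f,v_f)=\Big\langle f,\frac{\mathcal T}{1+\mathcal T}f\Big\rangle+O(e^{-c_0/h})\|f\|^2.\tag{19}$$

**Derivation of (19).** Consider the solutions that leave entirely on the reactant side. These are the elements $v$ of $\mathcal S_P^{\rm in}$. They satisfy $|v|_x\lesssim e^{\operatorname{Im}x^2/2h}|v|_0$ on the whole lower half circle, by (17) in the fourth quadrant and by (16) in the third. Equations (14) and (15) then give

$$\alpha(1)=M\alpha(-1)+O(e^{-c_0/h}|v|_0).$$

The part $v_R^{\rm out}$ contributes only $O(e^{-c_0/h}|v|_0)$ to $\alpha(-1)$. Indeed, $|J(v_R^{\rm out},v_R^{\rm out})|=|J(v_R^{\rm out},v)|$, so the analogue of (18) gives $|v_R^{\rm out}|_0\lesssim|v|_0$.

We also have $|v|_0\lesssim\|\alpha(1)\|$ and $\|M\|\lesssim1$. It follows that $v_R^{\rm in}$ determines $v$. The incoming parts of these solutions thus form the graph of an operator $\mathcal M$ on $\mathcal E$, with

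$$\|\mathcal M-M\|\le e^{-c_0/h}.$$

By unitarity, the flux leaving on the reactant side for arbitrary incoming data is the squared norm of their orthogonal projection onto this graph. The upper left block of that projection is $(1+\mathcal M^\dagger\mathcal M)^{-1}$ [17]. The transmitted flux for the data $(f,0)$ is therefore $\langle f,(1-(1+\mathcal M^\dagger\mathcal M)^{-1})f\rangle$. Since $\mathcal T=M^\dagger M$, this proves (19). ∎

We will also need a bound for the inhomogeneous equation. If $h^2v''+Qv=F$ on $\Gamma$ and $v(\pm x_*)=0$, then

$$|v|_x\lesssim\|F\|_{L^2(\Gamma)}\qquad\text{for }x\in\Gamma,\ |x|\le C\sqrt\delta.\tag{20}$$

To see this, take $w\in\mathcal S_P^{\rm in}$. Then $J(w,v)$ vanishes at $x_*$ and has derivative $\langle w(\bar x),F\rangle/2ih$. By (17), its value at the origin is $\lesssim|w|_0\|F\|$. The same holds for $w\in\mathcal S_R^{\rm in}$. The homogeneous solution with the same data as $v$ at the origin therefore has incoming parts $\lesssim\|F\|$. Unitarity and (18) give $|v|_0\lesssim\|F\|$, and Duhamel's formula extends this to (20). In particular, this boundary value problem is uniquely solvable.

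## 4. From the close-coupling equations to the waveguide

We now compare the exact problem with (4). The tools are complex scaling [18] and exponential weights of Agmon type [19]. The weights will depend on the mode number as well as on $x$.

### 4.1 An energy inequality on a complex contour

A solution of the exact equation on a real interval extends holomorphically across the strip above and below that interval. Indeed, with $x=s+it$, solve the well-posed wave equation

$$h^2\partial_t^2u+2(H_\perp(s+it)-E)u=0$$

with data $u(s)$ and $iu'(s)$ at $t=0$. Then $(\partial_t-i\partial_s)u$ solves the same equation with zero data, and so vanishes. By continuous dependence on the data, outgoing asymptotics persist on horizontal lines.

The contour is most easily described in unscaled variables. Let $\tau(s)$ be smooth, odd and nondecreasing, equal to $s$ for $|s|\le L+1$ and constant for $|s|\ge L+2$. Let $0\le\zeta\le1$ be smooth, equal to one for $|s|\le L$ and zero for $|s|\ge L+1$.

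The contour $\Gamma$ is $x=s+i\theta\tau_a(s)$. Here $\tau_a=\tau$, except that near the origin

$$\tau_a(s)=\operatorname{sgn}(s)\min\{|s|,(1+\gamma/2)(|s|-\varepsilon a)_+\}.$$

In scaled variables, $\Gamma$ contains the real segment $I=[-a,a]$. We also define the multiplier $m=\theta(\tau'+\gamma\zeta)+i$.

In scaled variables, let $\|u\|$ be the $L^2$ norm over $|s|\le\ell$, and put

$$\|u\|_{\mathcal V}^2=\int_{-\ell}^{\ell}\big(\|h\partial_su\|^2+\langle u,(s^2+H_0)u\rangle\big)\,ds.$$

Suppose that $u$ is an outgoing solution for large $|s|$, or vanishes there. For a small fixed $\theta$, we claim that, as a quadratic form,

$$\operatorname{Re}\int_\Gamma m\,\langle u,(\hat H-E)u\rangle\,dx\ge c\|u\|_{\mathcal V}^2-Ca^2\|u\|^2.\tag{21}$$

**Derivation of (21).** We work in unscaled variables and integrate by parts. The boundary terms are positive multiples of the outgoing fluxes, so they may be dropped. Write $\dot x=dx/ds$. Where $\tau_a=\tau$, the coefficients of the longitudinal and transverse kinetic energies are

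$$\operatorname{Re}(m/\dot x)=\theta(2\tau'+\gamma\zeta)/|\dot x|^2,\qquad\operatorname{Re}(m\dot x)=\theta\gamma\zeta.$$

The potential term is $\theta\gamma\zeta(\operatorname{Re}V-E)-(1+O(\theta^2))\operatorname{Im}V$.

By (V1) and (V2), $|\partial_xV|\le C\min(1,|x|+|y|)$. For $|s|\le L+1$, the potential term therefore equals

$$\theta\big[\zeta(\gamma V-s\partial_xV)-(1-\zeta)s\partial_xV-\gamma\zeta E\big]+O\big(\theta^3|s|\min(1,|s|+|y|)\big),$$

with $V$ evaluated at real $s$. By (V1) and (V3), this is at least $c\theta(s^2+\zeta|y|^2)-C\theta|E|$ once $\theta$ is small. For $|s|\ge L+1$, integrating $\partial_xV$ vertically and using (V3) gives $-\operatorname{Im}V>0$, uniformly in $y$ for bounded $s$.

There is also a term $\frac{\hbar^2}2m'\dot x^{-1}\langle u,\partial_su\rangle$, supported in $L\le|s|\le L+2$. A smooth nonnegative function $g$ of compact support satisfies $|g'|\le C\sqrt g$. Taking $g=\tau'+\gamma\zeta$ bounds this term by half the longitudinal kinetic term plus $C\hbar^2\|u\|^2$. The potential term absorbs the latter.

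Finally, where $\tau_a\ne\tau$ we have $|s|\le C\varepsilon a$, and both kinetic coefficients are at least $c\theta$. There $V(x,y)=V(0,y)+O(|x|(|x|+|y|))$, so the potential term is at least $c|y|^2-C\varepsilon^2a^2$.

We now fix $\theta$ and rescale. The region $|s|\ge\ell$ contributes nonnegatively because $a$ is small, and (21) follows. ∎

### 4.2 Outgoing solutions

Let $F$ be a source supported in $I$. Let $u$ be the exact outgoing solution of $(\hat H-E)u=F$. Let $v$ be the solution of the close-coupling problem with source $\Pi F$, cut-off $\sigma$ and $v(\pm x_*)=0$. We claim that

$$\|u\|_{\mathcal V}+\|v\|_{\mathcal V}\le e^{Ca^2\log(1/a)/h}\|F\|.\tag{22}$$

If $F$ contains only modes with $H_0\le\sigma/2$, we claim further that

$$\|u-v\|_{L^2(I)}\le e^{-c_0/h}\|F\|.\tag{23}$$

Taking $F=0$ in (22) gives the uniqueness promised in Section 2.1.

**Derivation of (22) and (23).** Take a cut-off $\sigma'$ as in Section 3, with projector $\Pi'$. Call the region where $s^2\le\sigma'/2$ and $H_0\le\sigma'/2$ the *core*. For a small constant $c_1$, define

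$$\phi=\min\Big\{a^{-2}\big(N-\sigma'/2h\big)_++\frac{4c_1}h\big(|s|-\sqrt{\sigma'/2}\big)_+^2,\ \frac{c_1}h\Big\}.$$

This weight vanishes on the core. It equals $c_1/h$ wherever $|s|\ge1$ or $H_0\ge\sigma'$.

Apply (21) to $e^\phi u$. Since $|h\partial_s\phi|\le8c_1|s|$, conjugation by $e^\phi$ changes the kinetic term by at most $Cc_1\|e^\phi u\|_{\mathcal V}^2$. By (12), it changes the potential term by at most $a^2\|e^\phi u\|^2$ when $\varepsilon$ is small. Outside the core we have $s^2+H_0\ge C_1a^2/2$, which absorbs the negative term in (21). Hence

$$\|e^\phi u\|_{\mathcal V}\le C_a\big(\|e^\phi F\|+\|u\|_{\rm core}\big).\tag{24}$$

The same holds with $\phi=0$. In particular, both $(1-\Pi')u$ and the restriction of $u$ to $|s|\ge1$ are bounded in the $\mathcal V$ norm by

$$C_ae^{-c_1/h}\big(\|e^\phi F\|+\|u\|_{\rm core}\big).\tag{25}$$

Let $\chi(s)$ equal one for $|s|\le1$ and vanish near $\pm\ell$. Then $\chi\Pi'u$ solves the close-coupling problem with cut-off $\sigma'$ and source $\Pi'F$, apart from an additional source. That source consists of $-\chi\Pi'W(1-\Pi')u$ and terms containing derivatives of $\chi$. Up to powers of $h$, it is bounded by (25).

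Since $e^{-c_1/h}\|e^\phi F\|\le\|F\|$, estimate (20) gives

$$\|u\|_{\rm core}\lesssim\|F\|+e^{-c_1/h}\|u\|_{\rm core}.$$

The last term can be absorbed. Then (24) with $\phi=0$ gives $\|u\|_{\mathcal V}\lesssim\|F\|$. Choosing $\sigma'=C_1a^2$ proves (22) for $u$. The argument applies unchanged to $v$, because (21) holds in particular for functions with values in $\mathcal E$.

For (23), choose $\sigma'=\sigma$. Now $e^\phi F=F$, so (22) shows that (25) is at most $e^{-c_0/h}\|F\|$. This bounds $(1-\Pi)u$, and applying (20) to $\chi\Pi u-v$ bounds the rest. ∎

By complex conjugation, (22) and (23) also hold for incoming solutions.

### 4.3 Scattering states and the asymptotic basis

We first show that high modes do not reach the bottleneck. Let $I'=[-a/2,a/2]$, and let $\Pi_{1/2}$ project onto $H_0\le\sigma/2$. Every solution on $I$ of the homogeneous equation, exact or close-coupled, satisfies

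$$\|hu'\|_{L^2(I')}+e^{ca\sqrt\sigma/h}\|(1-\Pi_{1/2})u\|_{L^2(I')}\le C_a\|u\|_{L^2(I)}.\tag{26}$$

To prove this, take $b=c\sqrt\sigma$ and

$$\phi=\min\{(N-\sigma/4h)_+,\ b\,(3a/4-|x|)_+/h\}.$$

Put $w=\chi e^\phi u$, where $\chi$ is supported in $I$ and equals one for $|x|\le3a/4$. On $I$ we have $H_\perp-E\ge cH_0-Ca^2$. Pairing the equation with $\chi^2e^{2\phi}u$ and using (12) gives

$$\tfrac12\|hw'\|^2+c\langle w,H_0w\rangle\le(Ca^2+b^2)\|w\|^2+C_a\|u\|^2.$$

Modes with $H_0\ge\sigma/4$ can be absorbed on the left, and $\phi=0$ on the others. This bounds $w$ and gives the second term of (26). Taking $\phi=0$ gives the first.

**Derivation of (8).** For a source $F$ in $I$, let $DF\in\mathcal H_R^{\rm in}$ be the reactant amplitude of the exact incoming solution $w$. Let $\tilde DF\in\mathcal E$ be the corresponding amplitude for the close-coupling problem. Green's identity gives

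$$\int\langle F,u_\psi\rangle\,dx=ih\,[J(w,u_\psi)]_{-\infty}^{\infty}=-ih\langle DF,\psi\rangle,$$

and likewise for $v_f$. On $I$, therefore,

$$u_\psi=-ihD^\dagger\psi,\qquad v_f=-ih\tilde D^\dagger f.\tag{27}$$

The total incoming flux of $w$ is at most $2\|F\|\|w\|/h$. By (22), the norms of $D$ and $\tilde D$ are thus at most $e^{Ca^2\log(1/a)/h}$. We choose $a$ so small that $a^2\log(1/a)\ll a\sqrt\sigma$.

Now restrict the sources to $I'$. By (26) and (27), both $D(1-\Pi_{1/2})$ and $\tilde D(1-\Pi_{1/2})$ are $O(e^{-ca\sqrt\sigma/h})$.

For the remaining modes, $\|DF\|^2$ is the flux of $w$ to the left of $I'$. Averaging the flux over a source-free interval against a smooth weight writes it as the quadratic form of a symmetric first-order operator. The fluxes of two solutions $u$ and $v$ therefore differ by at most

$$C_a\|u-v\|\big(\|u+v\|+\|h(u+v)'\|\big).\tag{28}$$

Together with (22) and (23), this shows that $\|DF\|^2-\|\tilde DF\|^2$ is $O(e^{-c_0/h})\|F\|^2$ on these modes. Altogether,

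$$\|D^\dagger D-\tilde D^\dagger\tilde D\|\le\xi:=e^{-ca\sqrt\sigma/h}.$$

Let $\mathcal Z$ be the spectral subspace on which $\tilde D^\dagger\tilde D\ge\sqrt\xi$. The map $\tilde DF\mapsto DF$, for $F\in\mathcal Z$, is an isometry up to a relative error $\sqrt\xi$. Let $U$ be its isometric polar factor.

We can extend $U$ isometrically to all of $\mathcal E$. Indeed, (V3) implies $V_-(0)<0$, so there are at least $c\hbar^{-d}$ open reactant channels, whereas $\dim\mathcal E\le C(\varepsilon^2\sigma/\hbar)^d$. On $\mathcal Z^\perp$, both $D$ and $\tilde D$ are $O(\xi^{1/4})$. Hence

$$\|D-U\tilde D\|\le\sqrt\xi\,\|\tilde D\|+3\xi^{1/4}.$$

By (27), $\|u_\psi-v_{U^\dagger\psi}\|_{L^2(I')}\le e^{-ca\sqrt\sigma/h}\|\psi\|$, which is the second assertion of part (a). By (26) and (28), the fluxes of these two solutions agree to the same order. Equation (19) now gives (8). ∎

## 5. The tunnelling operator and the complex return map

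It remains to replace $K$ by $K_0$. This needs care, because $M$ has exponentially large and exponentially small singular values, and a small change in its generator could in principle alter it drastically.

### 5.1 Comparison with the harmonic saddle

For matrices on $\mathcal E$, define the algebra norm

$$\|X\|_*=\sup_\phi\|e^{\phi(N)}Xe^{-\phi(N)}\|,$$

where $\phi$ runs over real functions with Lipschitz constant $4\pi$. Let $K_{\rm h}=\sqrt{x^2+2E-2H_0}$. By (12) and Appendix B, both $K$ and $K_0$ equal $K_{\rm h}+O(\varepsilon)$ in this norm.

The propagator $\Phi_{\rm h}$ of $K_{\rm h}$ along an arc is a function of $N$, and $\log|\Phi_{\rm h}|$ has Lipschitz constant at most $4\pi$. Passing to the interaction picture and using Gronwall's inequality, we can write the propagator of either $K$ or $K_0$ as

$$\Phi=\Phi_{\rm h}X_1=X_2\Phi_{\rm h},\qquad\|X_1^{\pm1}\|,\ \|X_2^{\pm1}\|\le e^{C\varepsilon/h}.\tag{29}$$

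Integrating the binomial series term by term shows that $\Phi_{\rm h}=e^{\pi(E-H_0)/h}$ for each half circle. The singular values of $M_0$ are therefore $e^{(\pi(E-E_n)+O(\varepsilon))/h}$. This proves (11).

### 5.2 Operators as noncommutative power series

Consider series $A=\sum_wA_ww$, where $w$ runs over words in $2d$ noncommuting letters $z_i$. Give them the algebra norm $|A|_\rho=\sum|A_w|\rho^{|w|}$, where $|w|$ is the length of the word. Let $\hat A$ be the matrix obtained by substituting $\hat z_i$ for $z_i$. Since $\|\hat z_i\|_*\le C\sqrt\sigma$, we have $\|\hat A\|_*\le|A|_\rho$ whenever $\rho\ge C\sqrt\sigma$.

The $\hat z_i$ satisfy the canonical commutation relations except in the modes next to the cut-off. To keep track of this, put

$$\Omega=e^{4\pi(\sigma/h-N)},\qquad\|Z\|_\partial=\|\Omega Z\Omega\|.$$

We call $Z$ a *defect* if $\|Z\|_\partial$ is bounded uniformly in $h$. We have $\|Z\|_*\le\|Z\|_\partial$, and both $\|XZ\|_\partial$ and $\|ZX\|_\partial$ are at most $\|X\|_*\|Z\|_\partial$. Pairs $(A,Z)$ therefore form a Banach algebra, with norm $|A|_\rho+\|Z\|_\partial$ and product

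$$(A,Z)(A',Z')=(AA',\ \hat AZ'+Z\hat A'+ZZ').$$

The map $(A,Z)\mapsto\hat A+Z$ is a homomorphism.

Now $[\hat z_i,\hat z_j]=ih\{z_i,z_j\}+{}$defect. Expanding a commutator letter by letter leads to the bracket

$$\{w,w'\}=\sum_{i,j}\{w_i,w'_j\}\,w_{<i}\,w'_{<j}\,w'_{>j}\,w_{>i},$$

in which $w_{<i}$ and $w_{>i}$ are the parts of $w$ before and after its $i$th letter. (Brackets of this kind appear in [20].) It satisfies

$$[\hat A,\hat A']=ih\widehat{\{A,A'\}}+\text{defect},\qquad|\{A,A'\}|_\rho\le\partial_\rho|A|_\rho\;\partial_\rho|A'|_\rho.\tag{30}$$

The norm of the defect is bounded by a constant times the same product. When the letters are allowed to commute, the bracket becomes the Poisson bracket. The useful feature of (30) is that it has no higher-order terms in $h$.

By Appendix A, $Q-x^2$ is represented by the series $2E-p_y^2-2V-x^2$ together with a defect. This pair has norm at most $C(\rho_0^2+\sigma)$ at radius $\rho_0$. We fix $\rho_0$ small, independently of $\sigma$, so that Appendix B applies in the algebra of pairs.

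Let $k$ be the series $\sqrt{2E-p_y^2-2V}$. By (13) and (30), the commutator terms in (6) are of order $h^2$ apart from defects. Hence

$$K_0=\hat k+\text{defect},\qquad K=\hat k+h^2\hat B+\text{defect},\qquad|B|_{\rho_0/2}\le C.\tag{31}$$

### 5.3 Transport around the circle

Consider the following equation for a series $Y(x)$ along the circle:

$$Y'+\{Y,k\}=-ihBY.\tag{32}$$

The linear terms of $k$ are $O(\varepsilon)$, so $\partial_\rho|k|_\rho\le C\rho$ for $\varepsilon\le\rho\le\rho_0/2$. For $\rho<\rho'$ in this range, (30) gives

$$|\{Y,k\}|_\rho\le\frac{C\,|Y|_{\rho'}}{\log(\rho'/\rho)}.$$

We solve (32) by Picard iteration, following Ovsyannikov [21]. Divide a total loss $S$ in $\log\rho$ equally among $n$ steps. The $n$th Picard term is then bounded by $(Cn/S)^n(2\pi)^n/n!$ times the norm of the initial value. For a large fixed $S$, the series converges around the whole circle at radius $e^{-S}\rho_0/2$. This radius is much larger than $\sqrt\sigma$ when $\sigma$ is small.

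Let $\Phi$ and $\Phi_0$ be the propagators of $K$ and $K_0$. By (30)–(32), the matrix $\hat Y(x)\Phi_0(x,-1)$ solves (7) apart from a source $Z(x)\Phi_0(x,-1)$, where $Z$ is a defect. Its contribution at an endpoint $x_1$ is

$$\frac1{ih}\int\Phi(x_1,x)\,Z(x)\,\Phi_0(x,-1)\,dx.$$

Insert (29), and write $Z=\Omega^{-1}(\Omega Z\Omega)\Omega^{-1}$. By the Lipschitz bound on $\log|\Phi_{\rm h}|$, the norm of $\Phi_{\rm h}\Omega^{-1}$ is at most the value of $|\Phi_{\rm h}|$ at $H_0=\sigma$. For a half circle or a full circle, the integrand is therefore $O(e^{(C\varepsilon+\pi(E-\sigma))/h})$. We conclude that

$$\hat Y(x_1)\Phi_0(x_1,-1)=\Phi(x_1,-1)\hat Y(-1)+O(e^{-\sigma/h}).\tag{33}$$

The same argument applies with $B=0$ and with $\Phi_0$ in place of $\Phi$.

**Derivation of (10).** Use the latter version of (33), with $Y(-1)=z_i$, around the full circle. When the letters commute, (32) says that $Y$ is constant along classical trajectories. Its final value is therefore an ordering of the Taylor series of $z_i\circ\mathcal F^{-1}$, and (33) becomes (10). ∎

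**Derivation of (9).** Take $Y(-1)=1$ and go along the lower half circle. Then $Y-1$ solves (32) with zero initial value and an additional source of order $h$, so $\hat Y=1+O(h)$. By (33),

$$M=(1+O(h))M_0+O(e^{-\sigma/h}).$$

Applying this to a vector and squaring the norm gives

$$\mathcal T\le(1+Ch)\mathcal T_0+e^{-\sigma/h},$$

and the same inequality with $\mathcal T$ and $\mathcal T_0$ exchanged. Inversion reverses inequalities between positive operators, so $t\mapsto t/(1+t)$ is operator monotone. It follows that

$$\frac{\mathcal T}{1+\mathcal T}\le(1+Ch)\frac{\mathcal T_0}{1+\mathcal T_0}+e^{-\sigma/h},\qquad\frac1{1+\mathcal T}\le\frac{1+Ch}{1+\mathcal T_0},$$

again together with the exchanged versions. Combining these with (8) gives (9), and the min–max principle gives the statement about eigenvalues. This completes the proof of the theorem. ∎

### 5.4 Limitations of the result

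The theorem is local, as is the conjecture in [2]. The energy window is independent of $\hbar$, but we have not tried to make it large. Probabilities smaller than $\eta$ are bounded but not evaluated, so nothing is claimed about distant complex orbits.

The calculation in Sections 3 and 5 applies to any analytic saddle of the form in (V1). The global assumptions (V2) and (V3) are used in Section 4 to exclude returning waves with exponential accuracy. They do not cover reaction paths that are strongly curved far from the saddle.

The isometry $U$ plays the role of the real conjugating map in [2], and we have characterised it only through the wavefunction in the bottleneck. We have not derived a Van Vleck form for $U$ or for $\mathcal T_0$. Rotational degrees of freedom are not treated.

## 6. Conclusion

For the waveguides considered here, the formula $\mathcal R=\mathcal T/(1+\mathcal T)$ is classically exact, and its semiclassical error can be made exponentially small. The reason is geometrical. The incoming states that leave entirely on the reactant side form the graph of a half-monodromy operator $M$, and projection onto a graph produces $(1+M^\dagger M)^{-1}$.

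The operator $M$ is computed along a path that avoids the transition state. The result is therefore insensitive to resonances among the transverse frequencies, to nonintegrable motion on the invariant manifold and to divergence of the normal form.

## Appendix A. Coupling between distant modes

Write $W=\sum_\alpha w_\alpha(x)y^\alpha$ near $y=0$, and let $W_n$ be the Taylor polynomial of degree $n\ge2$. For bounded $x$, Cauchy's estimates and the scaling give

$$|w_\alpha|\le(C\varepsilon)^{\max(1,|\alpha|-2)},\qquad|W-W_n|\le(C\varepsilon)^{n-1}|y|^{n+1}.$$

The second bound holds for all real $y$, because outside the domain of analyticity it follows from the quadratic bound on $V$.

Ladder operators give $\||y|^n\Pi\|\le C^n$ for $n\le C/h$. Hence

$$\|W\Pi\|\le C\varepsilon,\qquad\|(W-W_n)\Pi\|\le(C\varepsilon)^{n-1}.$$

The same bounds hold for $\bar W$, which gives the estimates with $\Pi$ on the left.

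Split $\mathcal E$ into blocks $P_j$ on which $j\le N<j+1$, and add $1-\Pi$ as a final block. The polynomial $W_n$ changes $N$ by at most $n\max_i\omega_i$. For fixed $\kappa$ and small $\varepsilon$, it follows that

$$\|P_jWP_k\|\le C_\kappa\varepsilon\,e^{-3\kappa|j-k|},$$

unless both blocks are the final one. That entry is unchanged by conjugation with $e^{\phi(N)}$. The others are magnified by at most $e^{\kappa(|j-k|+2)}$. Schur's test now gives (12).

Next put $Z=\Pi W\Pi-\sum w_\alpha\hat y^\alpha$. On a block more than $n\max_i\omega_i$ below the cut-off, $\hat y^\alpha$ acts as $y^\alpha$ for $|\alpha|\le n$. Only the Taylor remainders then contribute to $Z$, so

$$\|P_jZP_k\|\le C_\kappa\varepsilon\,e^{-3\kappa(\sigma/h-\min(j,k))}.$$

Taking $\kappa=4\pi$ and summing gives $\|Z\|_\partial\le C\varepsilon$.

Finally, the difference $\Pi z_iz_j\Pi-\hat z_i\hat z_j=\Pi z_i(1-\Pi)z_j\Pi$ has norm $O(\sigma)$. It involves only values of $N$ within a fixed distance of the cut-off, so it is a defect of size $O(\sigma)$. This accounts for the defects in $\Pi H_0\Pi$ and in the commutation relations.

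## Appendix B. The iteration for the one-way equation

The following is the usual optimal-truncation argument for a superadiabatic iteration (compare [22]). It is valid in any unital Banach algebra.

Let $P=Q-x^2$ be holomorphic for $\frac12<|x|<2$, with $\|P\|\le\frac1{32}$. On the ball $\|X\|\le\frac18$, the map $X\mapsto\sqrt{x^2+X}$ has Lipschitz constant at most $2$. The increments $d_n=K_\pm^{(n+1)}-K_\pm^{(n)}$ therefore satisfy

$$\|d_n\|\le2h\|d_{n-1}'\|.$$

Shrink the annulus twice by $\frac1{10}$. Cauchy's estimate then gives $d_0=O(h)$ and $d_1=O(h^2)$. At each later step, shrink it by $4h$, which gives $\sup\|d_n\|\le\frac12\sup\|d_{n-1}\|$. The same estimates keep $h\partial_xK_\pm^{(n)}=O(h)$, so the square roots remain defined.

After $n=\lfloor1/40h\rfloor$ steps, a fixed neighbourhood of the unit circle is left. There

$$K_\pm^2\pm ihK_\pm'-Q=\pm ihd_{n-1}'=O(2^{-n}).$$

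Also $K_\pm=K_0+d_0+O(h^2)$, and the term of order $h$ in $d_0$ has opposite signs in the two iterations. This proves (13).
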